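\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Sharp existence for the supercooled Stefan problem]{The sharp existence condition for the supercooled Stefan problem in general dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the supercooled Stefan problem has a global weak solution if and only if the initial data is strictly subharmonically ordered, within its positive set, to a density not exceeding one. This was conjectured by Choi, Kim and Kim. The result holds in every dimension, with no regularity assumed on the data or the domain, and the solution can be chosen maximal. More generally, we characterize solvability for all integrable data and all measurable initial domains, and we show that there is either no solution, exactly one, or a continuum of them. In dimension two and higher, generic data with values strictly between zero and one admit no solution.

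Solutions are constructed from a two-phase obstacle problem with a finely oscillating threshold. Maximal solutions come from a free target problem, for which we prove saturation without attainment of the dual problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to determine exactly which initial data admit a global weak solution of the supercooled Stefan problem
\begin{equation}\tag{$St$}\label{St}
(\eta-\chi_{\{\eta>0\}})_t-\tfrac12\Delta\eta=0\quad\text{in }\R^d\times(0,\infty).
\end{equation}
The unknown $\eta\ge0$ is minus the temperature of water cooled below its freezing point, and $\{\eta=0\}$ is the ice. One prescribes the initial data $\eta_0$ and the \emph{initial domain} $E$, which is the region occupied by water as $t\downarrow0$. We use the weak solutions of \cite{KK,CKK}, recalled in Definition~\ref{def:weak}. In terms of particles, $\eta$ is the density of Brownian particles that have not yet reached the ice, and the absorbed particles create new ice at unit density.

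\medskip

The problem is ill-posed. Already in one dimension the free boundary can jump \cite{She}; see \cite{DNS} for the continuation of solutions past jumps, and \cite{BH} for a sharp global existence condition on the half-line. In higher dimensions, solutions with specially prepared data were found in \cite{DF,KK}. The first global existence theorem for a general class of data is due to Choi, Kim and Kim \cite[Theorem 1.2]{CKK}. It is stated in terms of the subharmonic order: $\mu\le_{SH}\nu$ means that a Brownian motion $W$ with $W_0\sim\mu$ can be stopped at an integrable randomized time $\tau$ with $W_\tau\sim\nu$. The order holds \emph{with respect to $U$} if $\tau$ can be taken no larger than the exit time $\tau^U$ from $U$. Their theorem applies to bounded data under three hypotheses on $\eta_0$ and $U=\{\eta_0>0\}$:
\begin{itemize}
\item $U$ is a bounded open set with Lipschitz boundary;
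\item $|\{\eta_0=1\}|=0$;
\item $(C_0)$: $\eta_0\le_{SH}\nu$ with respect to $U$, for some $\nu\le\delta\chi_U$ with $\delta<1$.
\end{itemize}
Chu, Kim and Munoz \cite{CKM} removed the Lipschitz hypothesis. They also allowed $\delta=1$ for one-dimensional and radial data, still assuming $|\{\eta_0=1\}|=0$. For uniqueness and regularity of the resulting solutions, see \cite{CKM,ChKM,EKM}.

\medskip

It is conjectured in \cite{CKK} that existence is equivalent to the following condition.

\begin{definition}\label{def:C}
Let $\eta_0\ge0$ be bounded with compact support, and let $U$ be the largest open set contained in $\{\eta_0>0\}$ up to a null set. We say that $\eta_0$ satisfies $(C)$ if $\eta_0\le_{SH}\nu$ for some $\nu\le\chi_{\{\eta_0>0\}}$, and the stopping time $\tau^*$ that minimizes $\E[\tau^2]$ subject to $W_0\sim\eta_0$, $W_\tau\sim\nu$ satisfies $0<\tau^*\le\tau^U$ almost surely.
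\end{definition}

If $\{\eta_0>0\}$ is an open set with Lipschitz boundary, as in \cite{CKK}, then it equals $U$. In general $\{\eta_0>0\}$ is defined only up to null sets, and a representative has to be fixed for the exit time to make sense. Our proof that $(C)$ is sufficient works for every Borel representative.

The \emph{transition zone} $\Sigma(\eta)$ of a solution is the set of points of $E$ that freeze in finite time. Following \cite{CKK}, we call $\eta$ \emph{maximal} if
\[
\chi_{\Sigma(\eta)}\le_{SH}\chi_{\Sigma(\tilde\eta)}\quad\text{implies}\quad\tilde\eta=\eta
\]
for every weak solution $\tilde\eta$ with the same initial data and initial domain. Our main theorem proves the conjecture.

\begin{theorem}\label{thm:A}
Let $d\ge1$ and let $\eta_0\ge0$ be bounded with compact support. Then \eqref{St} has a global weak solution with initial data $\eta_0$ and initial domain $\{\eta_0>0\}$ if and only if $\eta_0$ satisfies $(C)$. In that case there is a maximal solution, and its positive set $\{\eta>0\}$ is open.
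\end{theorem}

Necessity was shown in \cite[Theorem 7.2]{CKK}, and we include a proof that covers rough domains. Sufficiency is the new part. It follows from a more general result, in which the data need only be integrable and the domain is arbitrary. Let $\A(\eta_0,E)$ be the set of $w\in L^1(\R^d)$ such that
\begin{equation}\label{eq:adm}
w\ge0,\qquad w=0\ \text{a.e. outside }E,\qquad 0\le\eta_0+\tfrac12\Delta w\le1\ \text{ in }\R^d,
\end{equation}
where the last inequalities hold in the sense of distributions.

\begin{theorem}\label{thm:B}
Let $E\subset\R^d$ be measurable, and let $0\le\eta_0\in L^1(\R^d)$ vanish outside $E$. Then \eqref{St} has a global weak solution with data $(\eta_0,E)$ if and only if
\begin{equation}\tag{$A$}\label{A}
\text{some }w\in\A(\eta_0,E)\text{ is positive a.e. in }E.
\end{equation}
If \eqref{A} holds, then $\int\eta_0\le|E|$, and moreover:
\begin{itemize}
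\item[(a)] if $\int\eta_0=|E|$ the solution is unique, and otherwise there is a continuum of solutions;
\item[(b)] the functions $\int_0^\infty\eta\,dt$, for $\eta$ a solution, are dense in $\A(\eta_0,E)$ in the $L^1$ norm;
\item[(c)] if $E$ is bounded, there is a maximal solution.
\end{itemize}
\end{theorem}

Examples of non-uniqueness appear in \cite{KK,CKM}. Part (a) identifies all the data for which it occurs.

\medskip

For continuous data, solvability can be decided by solving one classical obstacle problem. For $\eta_0$ bounded with compact support, let $\bar w$ be the compactly supported solution of
\begin{equation}\label{eq:obs}
\bar w\ge0,\qquad \tfrac12\Delta\bar w\le1-\eta_0,\qquad \tfrac12\Delta\bar w=(1-\eta_0)\chi_{\{\bar w>0\}}\quad\text{in }\R^d.
\end{equation}
This is the $C^1$ potential of the partial balayage of $\eta_0$ to Lebesgue measure; see \cite{GS}.

\begin{theorem}\label{thm:C}
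Let $\eta_0\ge0$ be bounded, and let $U=\{\eta_0>0\}$ be bounded and open. Assume that $\eta_0$ is continuous at a.e. point of $U$ and that $|\{\eta_0=1\}|=0$. Then \eqref{St} has a weak solution with data $(\eta_0,U)$ if and only if $\bar w=0$ a.e. outside $U$.
\end{theorem}

For such data this closes the gap between the non-existence and existence criteria of \cite[Section 8]{CKK}. For instance, every continuous $\eta_0$ with $0<\eta_0<1$ in $U$ admits a solution, however fast it tends to $1$ at $\partial U$. Continuity cannot be dropped from this statement.

\begin{theorem}\label{thm:D}
Let $d\ge2$ and let $U$ be a nonempty bounded open set. In the space $\{0\le\eta_0\le\chi_U\}$ with the $L^1$ metric, there is a residual set of $\eta_0$ such that $0<\eta_0<1$ a.e. in $U$ and \eqref{St} has no weak solution with data $(\eta_0,U)$.
\end{theorem}

These data satisfy $(C_0)$ with $\delta=1$, as well as $|\{\eta_0=1\}|=0$. So the one-dimensional and radial existence statement of \cite{CKM} is false for general data in $d\ge2$, and the strict positivity in $(C)$ is a real restriction even below the critical density.

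\medskip

We now describe the proofs. As in \cite{KK,CKK}, the task is to find $w\in\A(\eta_0,E)$, positive a.e. in $E$, whose target density $\nu=\eta_0+\frac12\Delta w$ is a characteristic function. A parabolic obstacle problem then produces $\eta$. We also arrange that $E\cap\{\nu=0\}$ is open up to a null set, which guarantees that this region never freezes.

In \cite{CKK} such a $\nu$ is read off from an optimizer of a dual problem, and $\delta<1$ is what makes the dual problem attained. We use two different arguments. The first, in Section~\ref{sec:twophase}, is a direct construction. We perturb a given $w$ by the solution of a two-phase obstacle problem, whose right-hand side switches between $0$ and $1$ across a threshold function. The threshold is made of small paraboloids that are too curved for the solution to follow, so no intermediate values of $\nu$ survive. The second argument, in Sections~\ref{sec:dual} and \ref{sec:sat}, gives maximal solutions. It keeps the duality of \cite{CKK} but does not need a dual optimizer. Condition \eqref{A} bounds the Riesz mass of the positive parts of a dual minimizing sequence. On each ball, a subsequence then converges, or tends to $+\infty$, or tends to $-\infty$, and each alternative forces saturation.

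Theorems~\ref{thm:A} and \ref{thm:B} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:C} and \ref{thm:D} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notation}
Throughout, $E\subset\R^d$ is measurable and $\mu=\eta_0\in L^1(\R^d)$ is nonnegative and vanishes a.e. outside $E$. We identify absolutely continuous measures with their densities. We write $L=\frac12\Delta$ and $P_t=e^{tL}$, and $\Gamma$ is the radial fundamental solution, $L\Gamma=\delta_0$. \emph{Caloric} refers to the operator $\partial_t-L$. We often use that a nonnegative integrable subharmonic function on $\R^d$ is zero, by the mean value inequality on large balls.

\subsection{Results from the literature}
We rely on the following facts.

\begin{itemize}
\item[(F1)] \emph{Level sets} \cite[Theorem 1.1]{APR}. If $u\in L^1_{loc}(\Omega)$ and $\Delta u$ is a locally finite measure in the open set $\Omega$, then the absolutely continuous part of $\Delta u$ vanishes a.e. on $\{u=0\}$.

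\item[(F2)] \emph{Kato's inequality} \cite{Kato}. If $u,Lu\in L^1_{loc}$, then $Lu_+\ge\chi_{\{u>0\}}Lu$. We also use its standard parabolic form. Let $u\in C([0,\infty);L^1)$ satisfy $u_t-Lu=f$, with $f\in L^1(\R^d\times(0,T))$ for all $T$. Then $u$ is given by Duhamel's formula, and if $c\ge0$ and $f\le0$ a.e. on $\{u>c\}$, then $(u(t)-c)_+\le P_t(u(0)-c)_+$.

\item[(F3)] \emph{Compactness} \cite[Theorem 4.1.9]{Hor}. A sequence of subharmonic functions in a ball that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{loc}$ to a subharmonic function.

\item[(F4)] \emph{Minimax theorem} \cite{Fan}. Let $X$ be a compact convex subset of a Hausdorff topological vector space and let $Y$ be convex. If $F:X\times Y\to\R$ is affine in each variable and continuous in the first, then $\max_X\inf_YF=\inf_Y\max_XF$.
\end{itemize}

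\subsection{Admissible potentials}
We write $\A=\A(\mu,E)$ for the convex set defined by \eqref{eq:adm}, and $\A^+=\A^+(\mu,E)$ for the set of its elements that are positive a.e. in $E$. Thus \eqref{A} says that $\A^+\neq\emptyset$. For $w\in\A$ we put $\nu_w=\mu+Lw$.

\begin{lemma}\label{lem:basic}
Let $w\in\A$.
\begin{itemize}
\item[(a)] $\int\nu_w=\int\mu$, and $w$ is determined by $\nu_w$.
\item[(b)] $\nu_w=\mu$ a.e. on $\{w=0\}$. In particular $\nu_w\le\chi_E$.
\item[(c)] $w$ has a lower semicontinuous representative with values in $[0,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), test $Lw=\nu_w-\mu$ against cutoffs $\zeta(x/R)$ and let $R\to\infty$. Two elements of $\A$ with the same $\nu_w$ differ by an integrable harmonic function, which is zero. Part (b) follows from (F1). For (c), note that $w-|x|^2/d$ is superharmonic, since $Lw\le1$.
\end{proof}

We always use the representative in (c). For $w\in\A^+$, the set $\{w>0\}$ is then open and equals $E$ up to a null set.

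\begin{definition}
We call $w\in\A$ \emph{saturated} if $\nu_w=\chi_{E\setminus N}$ a.e. for some open set $N$ with $|N\setminus E|=0$.
\end{definition}

\subsection{Randomized stopping times}
A randomized stopping time is a stopping time for the Brownian filtration enlarged by an independent uniform variable. We do not normalize $\mu$, so that $\mathbb P$ has total mass $\int\mu$.

Let $W_0\sim\mu$ and let $\sigma$ be a randomized stopping time with $\E[\sigma]<\infty$ and $W_\sigma\sim\nu$. Let $\eta^\sigma(t)\le P_t\mu$ be the density of $W_t$ on $\{\sigma>t\}$, let $\nu^\sigma(t)\le\nu$ be the law of $W_\sigma$ on $\{\sigma>t\}$, and put $w^\sigma(t)=\int_t^\infty\eta^\sigma(r)\,dr$. Then $\int w^\sigma(t)\,dx=\E[(\sigma-t)_+]$. This identity and It\^o's formula give
\begin{equation}\label{eq:ito}
Lw^\sigma(0)=\nu-\mu,\qquad (\partial_t-L)w^\sigma=-\nu^\sigma,\qquad \E[\sigma^2]=2\iint w^\sigma\,dx\,dt.
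\end{equation}

\begin{lemma}\label{lem:CtoA}
Suppose that $\nu\le1$ and that $\sigma\le\tau^U$ for a Borel set $U$ with $|U\setminus E|=0$. Then $w^\sigma(0)\in\A$. If in addition $\sigma>0$ a.s. and $E=\{\mu>0\}$, then $w^\sigma(0)\in\A^+$. In particular $(C)$ implies \eqref{A}.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:ito}, because $\eta^\sigma(t)$ vanishes outside $U$. If $\sigma>0$ a.s., then $\|P_t\mu-\eta^\sigma(t)\|_1=\mathbb P(\sigma\le t)\to0$ as $t\to0$, so $\eta^\sigma(t)\to\mu$ in $L^1$. For a.e. $t$, the function $\eta^\sigma(t)$ vanishes a.e. on $\{w^\sigma(0)=0\}$. Hence so does $\mu$.
\end{proof}

\section{Saturation by a two-phase obstacle problem}\label{sec:twophase}

In this section we show that every element of $\A^+$ is close to a saturated one.

\begin{theorem}\label{thm:twophase}
Let $w_0\in\A^+$ and $0<\eps<1$. There is a saturated $w\in\A^+$ with $(1-\eps)w_0\le w\le w_0$.
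\end{theorem}

Fix $w_0\in\A^+$, and put $\nu_0=\nu_{w_0}$ and $O=\{w_0>0\}$. We look for $w$ in the form $w_0-z$, with $z$ below the barrier
\[
b=b_\eps:=\eps(1-e^{-w_0})\le\eps w_0.
\]
This barrier belongs to $H^1\cap L^1$ and satisfies
\begin{equation}\label{eq:barrier}
\int\tfrac12\nabla b\cdot\nabla y+\nu_0y\ \ge0\qquad\text{for all }0\le y\in H^1(\R^d).
\end{equation}
To see this, let $w^\delta,\nu^\delta$ be mollifications of $w_0,\nu_0$, and let $b^\delta=\eps(1-e^{-w^\delta})$. Then
\[
Lb^\delta=\eps e^{-w^\delta}\big(Lw^\delta-\tfrac12|\nabla w^\delta|^2\big),\qquad Lw^\delta\le\nu^\delta .
\]
Hence $Lb^\delta\le\nu^\delta$. Integrating the identity over $\R^d$ gives
$\int|\nabla b^\delta|^2\le\int e^{-w^\delta}|\nabla w^\delta|^2\le2\int\nu_0$.
Letting $\delta\to0$ and using $\nu_0\in L^2$, we obtain the claim.

\begin{definition}
An \emph{$\eps$-threshold} is a measurable function $q$ with $0\le q\le b_\eps$ that is smooth, positive and satisfies $Lq\le-2$ in some open set $O'\subset O$ with $|O\setminus O'|=0$.
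\end{definition}

Thresholds exist. Since $b$ is lower semicontinuous and positive in $O$, we can subdivide a Whitney decomposition to write $O$ as a countable union of closed cubes $K_j$ with disjoint interiors, centers $x_j$, and diameters $r_j$ satisfying $2r_j^2\le\min_{K_j}b$. Let $q=2(r_j^2-|x-x_j|^2)$ in the interior of $K_j$, and $q=0$ elsewhere. Then $Lq=-2d$ in each open cube, and $q$ is an $\eps$-threshold.

For a threshold $q$, consider the functional
\[
I_q(z)=\int\tfrac14|\nabla z|^2+\nu_0z-\min(z,q),\qquad z\in H^1\cap L^1(\R^d).
\]
It is a variant of the energy of the two-phase membrane problem (see \cite{PSU}), with $q$ in place of the level zero. Theorem~\ref{thm:twophase} follows from the next lemma.

\begin{lemma}\label{lem:twophase}
Let $q$ be an $\eps$-threshold. Then $I_q$ has a unique minimizer $z$, and $0\le z\le b_\eps$. The function $w=w_0-z$ belongs to $\A^+$ and is saturated, with $\nu_w=\chi_{\{z<q\}}$.
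\end{lemma}

\begin{proof}
Where $z<0$ we have $\nu_0z-\min(z,q)=(\nu_0-1)z\ge0$, so $I_q(z_+)\le I_q(z)$. Next let $z\ge0$ and $y=(z-b)_+$. Since $q\le b$, \eqref{eq:barrier} gives
\[
I_q(z)-I_q(z\wedge b)=\int\tfrac14|\nabla y|^2+\tfrac12\nabla b\cdot\nabla y+\nu_0y\ge0.
\]
So there is a minimizing sequence with $0\le z\le b$. It is bounded in $H^1$ and dominated by $b\in L^1$, and the direct method yields a minimizer $z$ with $0\le z\le b$. The lower order terms of $I_q$ are convex, so
\begin{equation}\label{eq:strong}
I_q(y)\ge I_q(z)+\tfrac14\|\nabla(y-z)\|_2^2\qquad\text{for all }y\in H^1\cap L^1.
\end{equation}
This gives uniqueness.

Comparing $z$ with $z\pm t\varphi$, for $0\le\varphi\in C_c^\infty$ and $t\downarrow0$, we get
\begin{equation}\label{eq:EL}
\chi_{\{z<q\}}\le\nu_0-Lz\le\chi_{\{z\le q\}}.
\end{equation}
Since $w\ge(1-\eps)w_0$, it follows that $w\in\A^+$, with $\nu_w=\nu_0-Lz$. Also $|Lz|\le1$, so $z$ is continuous.

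By (F1), $Lz=Lq\le-2$ a.e. on $O'\cap\{z=q\}$. As $|Lz|\le1$, this set is null. Therefore $\nu_w=\chi_{\{z<q\}}$ a.e. in $E$, and outside $E$ both sides vanish. So $w$ is saturated, with the open set $N=O'\cap\{z>q\}$.
\end{proof}

Varying the threshold gives many saturated potentials.

\begin{proposition}\label{prop:continuum}
If $\A^+\ne\emptyset$ and $\int\mu<|E|$, then $\A^+$ contains a continuum of saturated potentials.
\end{proposition}

\begin{proof}
Let $q_0$ be a $\frac12$-threshold, with minimizer $z_0$. If $z_0\equiv0$, then $\nu_0=\chi_E$ by Lemma~\ref{lem:twophase}, which contradicts $\int\nu_0=\int\mu<|E|$. So we can choose $\eps<\frac12$ with $\eps\|w_0\|_1<\|z_0\|_1$. Let $q_1$ be an $\eps$-threshold. Its minimizer satisfies $z_1\le\eps w_0$, so $z_1\neq z_0$.

For $\theta\in[0,1]$, the function $q_\theta=(1-\theta)q_0+\theta q_1$ is a $\frac12$-threshold. Let $z_\theta$ be its minimizer. Since $|I_q-I_{q'}|\le\|q-q'\|_1$, \eqref{eq:strong} gives
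\[
\tfrac14\|\nabla(z_\theta-z_{\theta'})\|_2^2\le2|\theta-\theta'|\,\|q_0-q_1\|_1 .
\]
Thus $\theta\mapsto\nabla z_\theta$ is a nonconstant continuous path in $L^2$, and it takes a continuum of values.
\end{proof}

\section{Primal problem and duality}\label{sec:dual}

In this section and the next, $E$ is bounded. We denote the initial density by $m$, because the results will be applied to a density other than $\mu$. Thus $0\le m\in L^1$ vanishes outside $E$, and $\nu_v=m+Lv$. Fix a bounded function $g$ that is positive a.e. in $E$ and zero outside. The primal problem is
\begin{equation}\label{eq:primal}
\mathcal P=\sup\Big\{\int gv\ :\ v\in\A(m,E)\Big\}.
\end{equation}
If $g=-Lu$ in $E$ with $u$ smooth, then $\int u\,\nu_v=\int u\,m-\int gv$. So \eqref{eq:primal} is the free target problem of \cite{CKK}, written in terms of potentials.

Let $\mathcal Z$ be the set of bounded, compactly supported functions $\zeta$ with $\zeta\ge g$ a.e. in $E$. For $\zeta\in\mathcal Z$ put $\Phi_\zeta=\Gamma*\zeta$, which lies in $W^{2,p}_{loc}$ for all $p<\infty$. The dual functional, in the form used in \cite{CKM}, is
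\[
J(\Phi)=\int_E\Phi_+-\int m\Phi .
\]

\begin{proposition}[No duality gap]\label{prop:dual}
If $\A(m,E)\ne\emptyset$, then \eqref{eq:primal} has a maximizer, and $\mathcal P=\inf_{\zeta\in\mathcal Z}J(\Phi_\zeta)$. For every maximizer $v^*$, with $\nu^*=\nu_{v^*}$, and every $\zeta\in\mathcal Z$,
\begin{equation}\label{eq:gap}
\int_E(1-\nu^*)(\Phi_\zeta)_++\nu^*(\Phi_\zeta)_-\ \le\ J(\Phi_\zeta)-\mathcal P.
\end{equation}
\end{proposition}

\begin{proof}
The set $X=\{0\le\nu\le\chi_E\}$ is convex and weakly compact in $L^2$. For $\nu\in X$ let $v_\nu=\Gamma*(\nu-m)\in L^1_{loc}$, and put
\[
F(\nu,\zeta)=\int\Phi_\zeta\,(\nu-m)=\int\zeta\,v_\nu .
\]
A function $\zeta\in\mathcal Z$ may be arbitrarily large in $E$ and of either sign outside. Hence $\inf_\zeta F(\nu,\zeta)=-\infty$ unless $v_\nu\ge0$ in $E$ and $v_\nu=0$ outside $E$. In that case $v_\nu\in\A(m,E)$ and the infimum equals $\int gv_\nu$. Conversely, each $v\in\A(m,E)$ has compact support, so it equals $v_\nu$ for $\nu=\nu_v\in X$. Since $\max_\nu F(\nu,\zeta)=J(\Phi_\zeta)$, the first claim follows from (F4). Finally,
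\[
J(\Phi_\zeta)-F(\nu^*,\zeta)=\int_E(1-\nu^*)(\Phi_\zeta)_++\nu^*(\Phi_\zeta)_-
\]
and $F(\nu^*,\zeta)=\int\zeta v^*\ge\mathcal P$, which gives \eqref{eq:gap}.
\end{proof}

\section{Saturation property for the optimal potential}\label{sec:sat}

The following estimate takes the place of the $L^1$ bound that \cite{CKK} derives from $\delta<1$. Let $G(r)=\frac12(r+\sqrt{1+r^2})$. This function is smooth, positive, increasing and convex, and $r_+\le G(r)\le r_++\frac12$.

\begin{lemma}\label{lem:mass}
Let $v_0\in\A(m,E)$, $\zeta\in\mathcal Z$ and $u=G(\Phi_\zeta)$. Then $Lu\ge0$ a.e. in $E$, and
\[
\int v_0\,Lu\le J(\Phi_\zeta)+\tfrac12|E|.
\]
\end{lemma}

\begin{proof}
The function $Lu=G'(\Phi_\zeta)\zeta+\frac12G''(\Phi_\zeta)|\nabla\Phi_\zeta|^2$ is locally bounded, and it is nonnegative a.e. in $E$. Since $v_0$ has compact support, mollifying $u$ shows that $\int v_0Lu=\int u(\nu_{v_0}-m)$. Now $u\ge0$ and $\nu_{v_0}\le\chi_E$, while $u\ge\Phi_\zeta$ and $m\ge0$. So the last integral is at most $\int_Eu-\int m\Phi_\zeta\le J(\Phi_\zeta)+\frac12|E|$.
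\end{proof}

\begin{theorem}[Saturation]\label{thm:sat}
If $\A^+(m,E)\neq\emptyset$, then \eqref{eq:primal} has a unique maximizer, and it is saturated.
\end{theorem}

\begin{proof}
Let $v^*$ be a maximizer and $\nu^*=\nu_{v^*}$. Choose $\Phi_n=\Phi_{\zeta_n}$ with $J(\Phi_n)\to\mathcal P$. By \eqref{eq:gap},
\begin{equation}\label{eq:slack}
\int_E(1-\nu^*)(\Phi_n)_++\nu^*(\Phi_n)_-\longrightarrow0.
\end{equation}
Fix $v_0\in\A^+(m,E)$ and an open ball $B$ with $\bar B\subset\{v_0>0\}$. We claim that there is an open set $N_B\subset B$ with $\nu^*=\chi_{B\setminus N_B}$ a.e. in $B$.

Both $\Phi_n$ and $u_n=G(\Phi_n)$ are subharmonic in $B$. Since $\min_{\bar B}v_0>0$, Lemma~\ref{lem:mass} shows that $Lu_n$ is bounded in $L^1(B)$. Write $u_n=h_n-p_n$ in $B$, where $h_n$ is harmonic with the boundary values of $u_n$, and $p_n\ge0$ is the Green potential of $Lu_n$. Then $h_n>0$, and $p_n$ is bounded in $L^1(B)$. By Harnack's inequality, along a subsequence $h_n$ either tends to $+\infty$ locally uniformly or is locally bounded. In the second case (F3) applies to $\Phi_n\le h_n$. So, along a subsequence, one of the following holds.

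\smallskip
\emph{Case 1: $h_n\to+\infty$ locally uniformly.} Then $u_n\to+\infty$ in measure on $B$, and so does $(\Phi_n)_+\ge u_n-\frac12$. By \eqref{eq:slack}, $\nu^*=1$ a.e. in $B$. We take $N_B=\emptyset$.

\smallskip
\emph{Case 2: $\Phi_n\to-\infty$ locally uniformly.} By \eqref{eq:slack}, $\nu^*=0$ a.e. in $B$. We take $N_B=B$.

\smallskip
\emph{Case 3: $\Phi_n\to\Phi$ in $L^1_{loc}(B)$, with $\Phi$ subharmonic.} By \eqref{eq:slack}, $\nu^*=1$ a.e. on $\{\Phi>0\}$ and $\nu^*=0$ a.e. on $\{\Phi<0\}$. The measure $L\Phi$ dominates $g$, which is positive a.e., so $|\{\Phi=0\}|=0$ by (F1). (This is the use of the no-flat-spots theorem of \cite{FL} introduced in \cite{CKK}.) We take $N_B=\{\Phi<0\}$, which is open by upper semicontinuity.

\smallskip
This proves the claim. Cover $\{v_0>0\}$ by countably many such balls, and let $N$ be the union of the sets $N_B$. Then $\nu^*=\chi_{E\setminus N}$ a.e., so every maximizer is saturated. The average of two maximizers is a maximizer, so its density takes only the values $0$ and $1$. The two densities therefore agree, and so do the potentials.
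\end{proof}

\section{Existence for the supercooled Stefan problem}\label{sec:main}

We return to a general measurable set $E$, and recall the notion of solution from \cite{KK,CKK}.

\begin{definition}\label{def:weak}
A nonnegative $\eta\in L^1(\R^d\times(0,\infty))$ is a \emph{weak solution} of \eqref{St} with data $(\mu,E)$ if the sets $\{\eta(\cdot,t)>0\}$ are nonincreasing in $t$, their union over $t>0$ equals $E$ up to a null set, and
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int(\eta-\chi_{\{\eta>0\}})\varphi_t+\eta L\varphi\,dx\,dt=\int(\chi_E-\mu)\,\varphi(\cdot,0)\,dx
\end{equation}
for all $\varphi\in C_c^\infty(\R^d\times[0,\infty))$.
\end{definition}

\subsection{Weak solutions and their potentials}
Given $w_0\in\A$ and $\nu=\nu_{w_0}$, consider the parabolic obstacle problem
\begin{equation}\label{eq:par}
w_t-Lw=-\nu\chi_{\{w>0\}},\qquad w(0)=w_0,\qquad 0\le w\in C([0,\infty);L^1).
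\end{equation}
Its connection with \eqref{St} and with optimal stopping is known; see \cite{KK} and also \cite{GOZ}. We give proofs, since we need it for integrable data and arbitrary domains.

\begin{lemma}\label{lem:par}
Problem \eqref{eq:par} has a unique solution $w$. It is continuous for $t>0$, and $w(t)=\int_t^\infty\eta(r)\,dr$ with $0\le\eta(t)\le P_t\mu$. The function $\eta$ has a representative that is caloric and strictly positive in the open set $Q=\{w>0\}\subset\R^d\times(0,\infty)$, and zero outside $Q$.
\end{lemma}

\begin{proof}
\textbf{Step 1: uniqueness.} If $w,\tilde w$ are two solutions, then on $\{w>\tilde w\}$ we have $(\partial_t-L)(w-\tilde w)=-\nu+\nu\chi_{\{\tilde w>0\}}\le0$. By (F2), $w\le\tilde w$, and the reverse inequality follows by symmetry.

\medskip
\textbf{Step 2: penalization.} Let $\beta_k(r)=\min\{1,(1+kr)_+\}$. It is nondecreasing in $r$ and nonincreasing in $k$, equals $1$ for $r\ge0$, and vanishes for $r\le-1/k$. The map $u\mapsto\nu\beta_k(u)$ is Lipschitz on $L^1$. So Picard iteration gives $w^k\in C([0,\infty);L^1)$ with
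\[
w^k_t-Lw^k=-\nu\beta_k(w^k),\qquad w^k(0)=w_0.
\]
On $\{w^k>w_0\}$ we have $(\partial_t-L)(w^k-w_0)=-\mu\le0$. We apply (F2) to $w^k-w_0$, to $w^k-w^{k+1}$, and to $-w^k$ with $c=1/k$, and obtain
\[
-1/k\le w^k\le w^{k+1}\le w_0.
\]
Duhamel's formula and $Lw_0=\nu-\mu$ give
\[
w^k(h)\ge P_hw_0-\int_0^hP_r\nu\,dr=w_0-\int_0^hP_r\mu\,dr .
\]
Applying (F2) to $\pm(w^k(t)-w^k(t+h))$, we conclude that
\begin{equation}\label{eq:incr}
0\le w^k(t)-w^k(t+h)\le\int_t^{t+h}P_r\mu\,dr.
\end{equation}

\textbf{Step 3: the limit.} The increasing limit $w$ of $w^k$ satisfies $0\le w\le w_0$ and \eqref{eq:incr}. So $w\in C([0,\infty);L^1)$, and $\eta=-w_t$ satisfies $0\le\eta(t)\le P_t\mu$. Along a subsequence, $\nu\beta_k(w^k)$ converges weakly$^*$ in $L^\infty$ to some $f$ with $0\le f\le\nu$ and $f=\nu$ a.e. on $\{w>0\}$. Then $Lw=f-\eta$. On $\{w=0\}$ we have $\eta=0$ a.e., and $Lw=0$ a.e. by (F1) applied at a.e. fixed time. Hence $f=\nu\chi_{\{w>0\}}$, and $w$ solves \eqref{eq:par}.

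Since $f$ is bounded, Duhamel's formula shows that $w$ is continuous for $t>0$. It also gives $w(t)\le P_tw_0$, which tends to zero uniformly as $t\to\infty$. So $w(t)=\int_t^\infty\eta$.

\medskip
\textbf{Step 4: positivity.} In $Q$ the right-hand side of \eqref{eq:par} does not depend on $t$, so $\eta$ is caloric there. Suppose that $\eta(x_0,t_0)=0$ at a point of $Q$. Let $D$ be the component of $\{w(t_0)>0\}$ containing $x_0$. Then $D\times(0,t_0]\subset Q$, and $\eta$ vanishes on this set by the strong maximum principle. Hence $Lw(t_0)=\nu\ge0$ in $D$. Since $w(t_0)=0$ on $\partial D$, the function $w(t_0)\chi_D$ is continuous, nonnegative, integrable and subharmonic in $\R^d$. It is therefore zero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:corr}
\leavevmode
\begin{itemize}
\item[(a)] Let $\eta$ be a weak solution and $w(t)=\int_t^\infty\eta$. Then $w_0=w(0)$ belongs to $\A^+$, $\nu_{w_0}=\chi_{\Sigma(\eta)}$, and $w$ solves \eqref{eq:par}. In particular $\eta$ is determined by $w_0$, and it has a representative for which $\{\eta>0\}$ is open.
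\item[(b)] If $w_0\in\A^+$ is saturated, then the function $\eta$ of Lemma~\ref{lem:par} is a weak solution, and $\int_0^\infty\eta=w_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $s(x)=\sup\{t:\eta(x,t)>0\}$, with $\sup\emptyset=0$. By monotonicity, $\eta(x,t)>0$ for $0<t<s(x)$. So, up to null sets, $\{w(t)>0\}=\{s>t\}$, $E=\{s>0\}$ and $\Sigma(\eta)=\{0<s<\infty\}$. Product test functions in \eqref{eq:weak} give, for a.e. $t$,
\[
\eta(t)-\chi_{\{s>t\}}=\mu-\chi_E+L(w_0-w(t)).
\]
Let $t\to\infty$ along a sequence with $\|\eta(t)\|_1\to0$. This yields $\mu+Lw_0=\chi_{\Sigma(\eta)}$, so $w_0\in\A^+$. Substituting back, we get $\eta(t)+Lw(t)=\chi_{\{t<s<\infty\}}$, which is \eqref{eq:par}. The remaining claims follow from Lemma~\ref{lem:par}.

\medskip
(b) By Lemma~\ref{lem:par}, $\eta$ is integrable and $\{\eta>0\}=Q$. The time slices of $Q$ are nonincreasing. Their union is $E$ up to a null set, because $w(t)\uparrow w_0$ as $t\downarrow0$.

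Write $\nu=\chi_{E\setminus N}$ with $N$ open. In $N\times(0,\infty)$ the function $w$ is nonnegative and caloric, and $w_0>0$ a.e. in $N$. By the strong maximum principle, $N\times(0,\infty)\subset Q$. Hence $\chi_Q=\nu\chi_Q+\chi_N$ a.e., and \eqref{eq:par} becomes
\[
\eta-\chi_Q=-Lw-\chi_N .
\]
The left-hand side of \eqref{eq:weak} therefore equals
\[
-\int_0^\infty\!\!\int\partial_t\big(wL\varphi+\chi_N\varphi\big)=\int(Lw_0+\chi_N)\varphi(\cdot,0)=\int(\chi_E-\mu)\varphi(\cdot,0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Condition \eqref{A} is necessary by Proposition~\ref{prop:corr}(a). It is sufficient by Theorem~\ref{thm:twophase} and Proposition~\ref{prop:corr}(b). From now on fix $w_0\in\A^+$. Lemma~\ref{lem:basic} gives $\int\mu=\int\nu_{w_0}\le|E|$.

\medskip
(a) If $\int\mu=|E|$, then $\nu_w=\chi_E$ for all $w\in\A$. So $\A$ is a single point, and the solution is unique by Proposition~\ref{prop:corr}(a). If $\int\mu<|E|$, Propositions~\ref{prop:continuum} and \ref{prop:corr}(b) give a continuum of solutions.

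\medskip
(b) For $w\in\A$ and $0<\eps<1$, the function $(1-\eps)w+\eps w_0$ lies in $\A^+$. Theorem~\ref{thm:twophase}, applied to it, gives saturated elements of $\A^+$ that converge to $w$ in $L^1$ as $\eps\to0$.

\medskip
(c) Let $E$ be bounded and $0<\eps<1$. Put
\[
m=\mu+(1-\eps)Lw_0=\eps\mu+(1-\eps)\nu_{w_0}\ge0.
\]
The translation $v\mapsto(1-\eps)w_0+v$ maps $\A(m,E)$ onto the set of $w\in\A(\mu,E)$ with $w\ge(1-\eps)w_0$, and it preserves the target density. In particular $\eps w_0\in\A^+(m,E)$. By Theorem~\ref{thm:sat} with $g=\chi_E$, there is a unique maximizer $w^*$ of $\int w$ over
\[
\{w\in\A(\mu,E):w\ge(1-\eps)w_0\},
\]
and it is saturated. The constraint ensures that $w^*\in\A^+$. Let $\eta$ be the weak solution given by Proposition~\ref{prop:corr}(b).

Suppose that $\tilde\eta$ is a weak solution with $\chi_{\Sigma(\eta)}\le_{SH}\chi_{\Sigma(\tilde\eta)}$, and let $\tilde w=\int_0^\infty\tilde\eta$. For $0\le\zeta\in C_c^\infty$, the function $\Gamma*\zeta$ is smooth and subharmonic in $\R^d$. Hence
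\[
\int\zeta(\tilde w-w^*)=\int(\Gamma*\zeta)\big(\chi_{\Sigma(\tilde\eta)}-\chi_{\Sigma(\eta)}\big)\ge0 .
\]
So $\tilde w\ge w^*$, and $\tilde w$ satisfies the constraint. The maximality of $\int w^*$ forces $\tilde w=w^*$, and then $\tilde\eta=\eta$ by Proposition~\ref{prop:corr}(a). \qed

\begin{remark}
The constraint $w\ge(1-\eps)w_0$ is how we avoid the hypothesis $|\{\mu=1\}|=0$. If that hypothesis holds and $E=\{\mu>0\}$, one may take $m=\mu$ and any weight $g$. Indeed, a.e. on $E\cap\{w^*=0\}$ we have $\mu=\nu_{w^*}\in\{0,1\}$, so this set is null. Thus the unconstrained optimizer yields a solution under \eqref{A}, as it does under $(C_0)$ in \cite{CKK}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $\mu$ be bounded with compact support and $E=\{\mu>0\}$. If $(C)$ holds, then so does \eqref{A}, by Lemma~\ref{lem:CtoA}. Theorem~\ref{thm:B}(c) gives a maximal solution, and its positive set is open by Proposition~\ref{prop:corr}(a).

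\medskip

Conversely, let $\eta$ be a weak solution. Take the representative of Lemma~\ref{lem:par}, with $w$, $Q$ and $\nu=\chi_{\Sigma(\eta)}$ as there. The projection $O$ of $Q$ to $\R^d$ is open and equals $E$ up to a null set, so $O\subset U$. With $W_0\sim\mu$, let
\[
\tau=\inf\{t>0:(W_t,t)\notin Q\}.
\]
Almost surely $W_0\in O$. Since $Q$ is open with nonincreasing slices, $0<\tau\le\tau^U$. It remains to show that $W_\tau\sim\nu$ and that $\tau$ is optimal.

We first show that $\eta^\tau=\eta$. For $0<\delta<t$, define
\[
T_{\delta,t}f(x)=\E^x\big[f(W_{t-\delta});\ (W_r,t-r)\in Q\text{ for all }r\in[0,t-\delta]\big].
\]
By reversibility, $T_{\delta,t}$ propagates densities of Brownian motion killed on leaving $Q$ from time $\delta$ to time $t$. So it is an $L^1$ contraction, and $\eta^\tau(t)=T_{\delta,t}\eta^\tau(\delta)$.

Since $\eta$ is nonnegative and caloric in $Q$, Fatou's lemma gives $\eta(t)\ge T_{\delta,t}\eta(\delta)$. For the opposite inequality, let $D_h(t)=(w(t)-w(t+h))/h$. This function is bounded and continuous for $t>0$, vanishes outside $Q$, and satisfies $(\partial_t-L)D_h\le0$ by \eqref{eq:par}. Optional stopping gives $D_h(t)\le T_{\delta,t}D_h(\delta)$. As $h\to0$, $D_h\to\eta$ pointwise and boundedly, so $\eta(t)=T_{\delta,t}\eta(\delta)$. Therefore
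\[
\|\eta(t)-\eta^\tau(t)\|_1\le\|\eta(\delta)-\eta^\tau(\delta)\|_1 .
\]
Both $\eta(\delta)$ and $\eta^\tau(\delta)$ lie below $P_\delta\mu$. For a.e. $\delta$ their masses are $\int\nu\chi_{\{w(\delta)>0\}}$, by \eqref{eq:par}, and $\mathbb P(\tau>\delta)$. Both masses tend to $\int\mu$ as $\delta\to0$. Hence $\eta^\tau=\eta$ and $w^\tau=w$, and \eqref{eq:ito} gives $W_\tau\sim\mu+Lw(0)=\nu$.

Now let $\sigma$ be any integrable randomized stopping time with $W_0\sim\mu$ and $W_\sigma\sim\nu$. By \eqref{eq:ito}, $w^\sigma(0)=w(0)$, and on $\{w>w^\sigma\}$ we have $(\partial_t-L)(w-w^\sigma)=\nu^\sigma-\nu\le0$. By (F2), $w\le w^\sigma$, so $\E[\tau^2]\le\E[\sigma^2]$. (This is the optimality of Root's embedding, due to Rost \cite{Rost}.) Thus $\tau$ is the optimal stopping time, and $(C)$ holds. \qed

\section{Examples of existence and non-existence}\label{sec:examples}

In this section $U=\{\mu>0\}$ is bounded and open, and $E=U$. The first lemma says that \eqref{A} holds if there is local room to spread the mass that has not moved.

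\begin{lemma}\label{lem:room}
Let $w_1\in\A$ and $\nu_1=\nu_{w_1}$. Suppose that a.e. point of $Z=U\cap\{w_1=0\}$ has a neighborhood in which $\operatorname{ess\,sup}\nu_1<1$. Then \eqref{A} holds.
\end{lemma}

\begin{proof}
Cover almost all of $Z$ by countably many balls $B_j$, $j\ge1$, of radii $r_j\le1$, such that $2B_j\subset U$ and $\nu_1\le1-c_j$ in $2B_j$ with $0<c_j<1$. Let $\rho_j$ be the uniform probability density on $B(0,r_j)$. The kernel $k_j=\Gamma*\rho_j-\Gamma$ is positive in $B(0,r_j)$ and zero outside, and $\|k_j\|_1\le C(d)$.

Put $f_j=c_j\nu_1\chi_{B_j}$ and $v_j=k_j*f_j$. Then $v_j\ge0$ vanishes outside $2B_j$, and it is positive a.e. on $\{f_j>0\}$. Since $\rho_j*f_j\le c_j\chi_{2B_j}$,
\[
\nu_1+Lv_j=\nu_1-f_j+\rho_j*f_j\in[0,1].
\]
So $w_1+v_j\in\A$, and by convexity $w=w_1+\sum_j2^{-j}v_j\in\A$. By Lemma~\ref{lem:basic}(b), $\nu_1=\mu>0$ a.e. on $Z$. Hence $w\in\A^+$.
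\end{proof}

Combining this with Lemma~\ref{lem:CtoA} and Theorem~\ref{thm:B}, we recover the existence theorem of \cite{CKK} without its first two hypotheses.

\begin{corollary}
If $U=\{\eta_0>0\}$ is bounded and open and $\eta_0$ satisfies $(C_0)$, then \eqref{St} has a maximal weak solution with data $(\eta_0,U)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that a solution exists, and let $w\in\A$. By (F2),
\[
L(\bar w-w)_+\ge\chi_{\{\bar w>w\}}(1-\nu_w)\ge0 .
\]
Since $(\bar w-w)_+$ is integrable, it vanishes. So $\bar w\le w$, and $\bar w=0$ a.e. outside $U$.

Conversely, suppose that $\bar w=0$ a.e. outside $U$. Then $\bar w\in\A$, with $\nu_{\bar w}=\chi_{\{\bar w>0\}}+\mu\chi_{\{\bar w=0\}}\le1$. Almost every $x\in U\cap\{\bar w=0\}$ is a density point of $\{\bar w=0\}$ and a continuity point of $\mu$, with $\mu(x)<1$. Fix such a point. For some $c>0$ we have, near $x$,
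\[
\mu\le1-c\qquad\text{and}\qquad c\chi_{\{\bar w>0\}}\le L\bar w\le\chi_{\{\bar w>0\}} .
\]
Thus $\int_{B_r(x)}L\bar w=o(r^d)$, and so the mean of $\bar w$ over $\partial B_r(x)$ is $o(r^2)$. As $\bar w$ is nonnegative and subharmonic near $x$, it follows that $\sup_{B_{2r}(x)}\bar w=o(r^2)$.

On the other hand, suppose that $\bar w(y)>0$ for some $y\in B_r(x)$, with $r$ small. The maximum principle for $\bar w-c|\cdot-y|^2/d$ in $B_r(y)\cap\{\bar w>0\}$ gives $\sup_{B_r(y)}\bar w\ge cr^2/d$. This is impossible for small $r$. So $\bar w$ vanishes near $x$, and there $\nu_{\bar w}=\mu\le1-c$. Lemma~\ref{lem:room} and Theorem~\ref{thm:B} give a solution.
\end{proof}

The hypothesis $|\{\eta_0=1\}|=0$ cannot be omitted from Theorem~\ref{thm:C}: for $\eta_0=\chi_U$ we have $\bar w=0$, but $\A=\{0\}$ by Lemma~\ref{lem:basic}. We finish by showing that the same rigidity is generic when $d\ge2$.

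\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $X$ be the complete metric space $\{0\le\mu\le\chi_U\}\subset L^1$. For $n\ge1$ put
\begin{align*}
F_n&=\Big\{\mu\in X:\ \int w\ge\tfrac1n\text{ for some }w\in\A(\mu,U)\Big\},\\
H_n&=\Big\{\mu\in X:\ \big|\{x\in U:\mu(x)\in\{0,1\}\}\big|\ge\tfrac1n\Big\}.
\end{align*}
If $\mu$ lies in none of these sets, then $0<\mu<1$ a.e. in $U$ and $\A(\mu,U)=\{0\}$. By Theorem~\ref{thm:B} there is then no solution. So it suffices to show that each set is closed with empty interior.

The set $H_n$ is closed, as one sees by passing to an a.e. convergent subsequence. It has empty interior because $(1-\theta)\mu+\frac\theta2\chi_U\notin H_n$ for $0<\theta<1$.

Let $\mu_k\in F_n$ converge to $\mu$, with corresponding potentials $w_k$. Along a subsequence, $\nu_k=\mu_k+Lw_k$ converges weakly$^*$ in $L^\infty$ to some $\nu\in X$. Then $w_k=\Gamma*(\nu_k-\mu_k)$ converges pointwise and boundedly to $w=\Gamma*(\nu-\mu)$. So $w\in\A(\mu,U)$ and $\int w\ge1/n$. Hence $F_n$ is closed.

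Finally, let $\mu\in X$ and $\eps>0$. Since $d\ge2$, there is a connected, dense, open set $V\subset\R^d$ with $|V|<\eps$: take a union of thin neighborhoods of the segments joining the origin to the rational points. Let $\mu'=\chi_U$ in $V$ and $\mu'=\mu$ elsewhere, so that $\|\mu'-\mu\|_1<\eps$. Any $w\in\A(\mu',U)$ is continuous, since $Lw$ is bounded. By Lemma~\ref{lem:basic}(b), $Lw\le\chi_U-\mu'=0$ in $V$. Thus $w$ is nonnegative and superharmonic in $V$, and it vanishes on the nonempty open set $V\setminus\bar U$. By the strong minimum principle $w=0$ in $V$, and by density $w\equiv0$. So $\mu'\notin F_n$, and $F_n$ has empty interior.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APR} L. Ambrosio, A. C. Ponce and R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.03924.

\bibitem{BH} T. Blore and B. Hambly, \emph{A transform approach to the supercooled Stefan problem}, arXiv:2609.24297.

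\bibitem{ChKM} K. H. Chau, Y.-H. Kim and M. Murugan, \emph{Uniqueness of the maximal solution of the supercooled Stefan problem in 1D}, arXiv:2601.00234.

\bibitem{CKK} S. Choi, I. C. Kim and Y.-H. Kim, \emph{Existence for the supercooled Stefan problem in general dimensions}, arXiv:2402.17154.

\bibitem{CKM} R. Chu, I. Kim and S. Munoz, \emph{The supercooled Stefan problem: fractal freezing and the fine structure of maximal solutions}, arXiv:2512.10138.

\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov, \emph{Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness}, Probab. Math. Phys. 3 (2022); arXiv:1902.05174.

\bibitem{DF} E. DiBenedetto and A. Friedman, \emph{The ill-posed Hele-Shaw model and the Stefan problem for supercooled water}, Trans. Amer. Math. Soc. 282 (1984).

\bibitem{EKM} M. Engelstein, I. Kim and S. Munoz, \emph{Regularity of the free boundary for the supercooled Stefan problem in arbitrary dimensions}, arXiv:2512.10136.

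\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953).

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{A ``liquid-solid'' phase transition in a simple model for swarming, based on the ``no flat-spots'' theorem for subharmonic functions}, Indiana Univ. Math. J. 67 (2018).

\bibitem{GOZ} P. Gassiat, H. Oberhauser and C. Z. Zou, \emph{A free boundary characterisation of the Root barrier for Markov processes}, Probab. Theory Related Fields 180 (2021).

\bibitem{GS} B. Gustafsson and M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994).

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972).

\bibitem{KK} I. C. Kim and Y.-H. Kim, \emph{The Stefan problem and free targets of optimal Brownian martingale transport}, Ann. Appl. Probab. 34 (2024); arXiv:2110.03831.

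\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva, \emph{Regularity of free boundaries in obstacle-type problems}, Grad. Stud. Math. 136, Amer. Math. Soc., 2012.

\bibitem{Rost} H. Rost, \emph{Skorokhod stopping times of minimal variance}, S\'eminaire de Probabilit\'es X, Lecture Notes in Math. 511, Springer, 1976.

\bibitem{She} B. Sherman, \emph{A general one-phase Stefan problem}, Quart. Appl. Math. 28 (1970).

\end{thebibliography}

\end{document}
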